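\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{es}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}

\title[The Bernstein property beyond linear growth]{The Bernstein property in the plane beyond linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study entire solutions of elliptic equations $\tr(a(\nabla u)D^2u)=0$ in the plane. We show that Bernstein's theorem and Heinz's curvature estimate hold as soon as the equation degenerates, at a Dini rate, in one arbitrarily narrow sector of slopes. This yields smooth, uniformly convex integrands of almost quadratic growth all of whose entire extremals are affine. Their ellipticity ratio is $O(\log^{1+\delta}|\xi|)$, and $\delta=0$ is impossible. We also give a necessary and sufficient condition for the curvature estimate.
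\end{abstract}

\maketitle

\section{Introduction}

An autonomous quasilinear elliptic equation in two variables has the form
\begin{equation}\label{eq}
\tr\big(a(\nabla u)\,D^2u\big)=0 .
\end{equation}
Throughout the paper $a$ is a locally H\"older continuous map from $\R^2$ to the positive definite symmetric matrices, and solutions are of class $C^2$. The {\em ellipticity ratio} $\kappa(\xi)\geq1$ is the quotient of the eigenvalues of $a(\xi)$. The choice $a=D^2F$ gives the Euler equation
\begin{equation}\label{EL}
\dive\big(DF(\nabla u)\big)=0
\end{equation}
of the functional $\int F(\nabla u)\,dx$. Equation \eqref{eq} has the {\em Bernstein property} if all its solutions on $\R^2$ are affine. It admits a {\em curvature estimate at the slope $\xi$} if there is a constant $C(\xi)$ such that
\begin{equation}\label{heinz}
|D^2u(0)|\leq \frac{C(\xi)}{R}\qquad\text{for every solution $u$ on $B_R$ with }\nabla u(0)=\xi .
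\end{equation}
The minimal surface equation has both properties, by the theorems of Bernstein \cite{Be} and Heinz \cite{He}.

This paper is concerned with the classical problem of recognizing the equations that behave in this way, and in particular with the question whether an integrand of superlinear growth can have the Bernstein property. We show that it can (Theorem \ref{super}), as a consequence of a Bernstein theorem whose assumption involves only one sector of slopes (Theorem \ref{main}).
\medskip

Sufficient conditions have been sought since the work of Bers \cite{Bers}, Finn \cite{Fi} and Jenkins \cite{Je}. Simon \cite{Si} proved Bernstein's theorem for equations of mean curvature type. Their coefficients may depend also on $x$ and $u$, but they must be comparable, at all slopes, with those of the minimal surface equation. For radial integrands $F(\xi)=g(|\xi|)$ of linear growth, the property was established under decay conditions on $g''$ by Miklyukov \cite{Mi} and by Farina, Sciunzi and Valdinoci \cite{FSV}; see also \cite{BFrad}. A class of non-radial integrands, again of linear growth, is treated in \cite{lin}.

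In the opposite direction, J.~C.~C. Nitsche and J.~Nitsche \cite{NN} gave an integral test for the existence of non-affine entire solutions. It applies, for instance, to every superlinear radial integrand with $tg''(t)\leq Cg'(t)$, and it is usually read as saying that superlinear growth has to be excluded, see \cite{BFsub}. Accordingly, the available results for superlinear $F$ impose conditions on the solution, such as restrictions on its partial derivatives \cite{BFvar,BFsub} or very slow growth of its gradient \cite{Fu}. The test of \cite{NN}, however, needs rotational symmetry. To our knowledge it was not known whether its conclusion holds without it.
\medskip

We write $e_\theta=(\cos\theta,\sin\theta)$ and $\xi^\perp=(-\xi_2,\xi_1)$. A {\em sector} is a set $\Gamma=\{re_\theta:r>0,\ \theta\in I\}$, where $I$ is a nonempty open interval. Our main result is the following.

\begin{teo}\label{main}
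Assume that there are a sector $\Gamma$ and a continuous function $\varepsilon:[1,\infty)\to(0,\infty)$ such that
\begin{equation}\label{dini}
a(\xi)\xi\cdot\xi\leq\varepsilon(|\xi|)\;a(\xi)\xi^\perp\cdot\xi^\perp\quad\text{for }\xi\in\Gamma,\ |\xi|\geq1,
\qquad \int_1^\infty\frac{\varepsilon(t)}{t}\,dt<\infty .
\end{equation}
Then \eqref{heinz} holds at every $\xi\in\R^2$, with $C(\xi)$ locally bounded. In particular, every entire solution of \eqref{eq} is affine.
\end{teo}

No condition is placed on $a$ outside $\Gamma$, the equation need not have divergence form, and $\nabla u$ is not required to lie in $\Gamma$. Autonomous equations of mean curvature type satisfy \eqref{dini} in all directions with $\varepsilon(t)=Ct^{-2}$. For a radial integrand the best choice is $\varepsilon=tg''/g'$, so that \eqref{dini} means linear growth. Without symmetry this link with linear growth disappears.

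\begin{teo}\label{super}
Let $p>1$ and $\delta>0$. There is $F\in C^\infty(\R^2)$ such that, for every $q>p$ and suitable positive constants,
\begin{equation}\label{pq}
c\,(1+|\xi|)^{p-2}\,\mathrm{Id}\leq D^2F(\xi)\leq C_q\,(1+|\xi|)^{q-2}\,\mathrm{Id},
\qquad \kappa(\xi)\leq C\log^{1+\delta}(2+|\xi|),
\end{equation}
and every entire solution of \eqref{EL} is affine. On the other hand, every equation \eqref{eq} with $\kappa(\xi)\leq C\log(2+|\xi|)$ has a non-affine entire solution.
\end{teo}

For $p=2$ we obtain a uniformly convex integrand which grows more slowly than every power $|\xi|^q$, $q>2$, and which has no counterpart of the harmonic function $x_1x_2$.

Some steps of the proof apply to all equations \eqref{eq}. The Legendre transform turns \eqref{eq} into a linear equation $\LL w=0$ on the plane of slopes. In Theorem \ref{duality} we show that the largest radius of a disc carrying a solution with a given second order jet equals the least Lipschitz constant of an entire solution of $\LL w=0$ with the dual jet. It follows that \eqref{heinz} holds at $\xi$ {\em if and only if} $\LL w=0$ has two entire Lipschitz solutions with independent Hessians at $\xi$. A curvature estimate at a single slope already implies the Bernstein property; we do not know whether the converse is true. We also prove that the gradient of a non-affine entire solution always has dense image (Corollary \ref{dense}), which may be compared with the Picard theorem obtained in \cite{Fu} under growth and structure conditions.

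The use of the hodograph plane in this problem goes back to \cite{He,Bers}. Our Comparison Principle, Theorem \ref{comp}, is a relative of the argument of Finn and Osserman \cite{FO}, who compare a minimal graph with an osculating Scherk surface. The Lipschitz solutions that replace Scherk's surface come from the bounded slope condition of the Hilbert--Haar theory \cite{Gi,HN}, because it gives gradient bounds independent of the ellipticity. Their nondegeneracy is proved by a variant of Rad\'o's count of boundary zeros.
\medskip

Section \ref{sec2} collects what we need about quasiregular maps, and Section \ref{sec3} introduces the operator $\LL$. The Comparison Principle and its first consequences are in Section \ref{sec4}. In Section \ref{sec5} we construct solutions with injective gradient and prove Theorem \ref{duality}. Section \ref{sec6} contains the proofs of Theorems \ref{main} and \ref{super}, followed by two examples.

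\section{Quasiregular maps and degree}\label{sec2}

We recall here some facts from the planar theory, for which we refer to \cite{AIM,LV}. We identify $\R^2$ with $\C$ and denote by $|M|$ the operator norm of a matrix. A matrix is {\em conformal} if it acts as multiplication by a complex number, possibly zero.

Let $\Phi\in W^{1,2}_{loc}$ solve $\Phi_{\bar z}=\mu\Phi_z$ in a disc, with $\|\mu\|_\infty<1$. By the Stoilow factorization, $\Phi=h\circ g$, where $h$ is holomorphic and $g$ is a quasiconformal homeomorphism of $\C$ whose dilatation is $\mu$, extended by zero. If $\int|\mu(z)|\,|z|^{-2}<\infty$, the Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter V, \S6]{LV} states that $(g(z)-g(0))/z$ has a finite nonzero limit as $z\to0$.

For fixed $K$, the following families of $K$-quasiconformal maps are compact under locally uniform convergence:
\begin{enumerate}[(a)]
\item the homeomorphisms of $\C$ which are holomorphic outside a fixed disc and satisfy $g(z)=z+O(1/z)$ at infinity;
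\item the homeomorphisms of a fixed disc onto $B_1$ which send its centre to $0$;
\item the embeddings $f:B_\rho\to\C$ with $f(0)=0$ and $|f(1)|=1$, where $\rho>1$ is fixed.
\end{enumerate}

\begin{defi}
A $C^1$ map $\Phi$ from a domain $\Omega\subset\R^2$ to $\R^2$ is {\em admissible} if $D\Phi=P_1ZP_2$, where $Z(x)$ is conformal for every $x$, and $P_1,P_2$ are locally H\"older continuous matrix fields with positive determinant.
\end{defi}

\begin{lem}\label{index}
Let $\Phi$ be admissible and nonconstant.
\begin{enumerate}[(i)]
\item $\Phi$ is open and discrete, and its local index is at least $1$ at every point. If $D\subset\Omega$ is a disc, $\Phi$ is continuous on $\overline D$ and $y\notin\Phi(\partial D)$, then $\deg(\Phi,D,y)$ is the sum of the indices at the points of $D\cap\Phi^{-1}(y)$.
\item If $D\Phi(x_0)=0$, then the index at $x_0$ is at least $2$, and $\Phi$ is not injective near $x_0$.
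\item If $\Phi$ is, on each compact set, a uniform limit of continuous injective maps, then $\Phi$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\Phi$ is quasiregular on every relatively compact subdomain, so (i) follows from the factorization $\Phi=h\circ g$. The index is the local multiplicity of $h$.

In (ii), after composing with affine maps, we may assume that $x_0=0$ and $P_1(0)=P_2(0)=\mathrm{Id}$. Then $|D\Phi-Z|\leq C|z|^\alpha|Z|$ near $0$ for some $\alpha>0$, so that $|\Phi_{\bar z}|\leq C|z|^\alpha|\Phi_z|$. Hence $g$ has a nonzero complex derivative at $0$. Since $D\Phi(0)=0$, we get $h'(g(0))=0$.

For (iii), suppose that two points have the same image $y$. They are the centres of disjoint discs on which $\Phi$ has positive degree with respect to $y$. Every continuous map close to $\Phi$ then takes the value $y$ in both discs, a contradiction.
\end{proof}

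\section{The hodograph equation}\label{sec3}

Let $b=(\det a)\,a^{-1}$, so that $b\eta\cdot\eta=a\eta^\perp\cdot\eta^\perp$ for all $\eta\in\R^2$. The {\em hodograph equation} of \eqref{eq} is
\begin{equation}\label{hod}
\LL w:=\tr\big(b(\xi)\,D^2w(\xi)\big)=0 .
\end{equation}
Affine functions solve it. We shall use Schauder theory for $\LL$, see \cite[Chapter 6 and Theorem 9.19]{GT}. The Dirichlet problem with smooth data on a smooth bounded domain has a unique solution, which is $C^2$ up to the boundary. Solutions in $W^{2,2}_{loc}$ are classical, and a locally bounded sequence of solutions has a subsequence converging in $C^2_{loc}$.

Let $S(\xi)$ and $S^*(\xi)$ be the two-dimensional spaces of symmetric matrices $M$ such that $\tr(a(\xi)M)=0$ and $\tr(b(\xi)M)=0$, respectively. We put $\sigma=a^{1/2}$.

\begin{lem}\label{alg}
Let $\xi\in\R^2$.
\begin{enumerate}[(i)]
\item Every nonzero $M$ in $S(\xi)$ or in $S^*(\xi)$ is invertible, and $|M|\,|M^{-1}|\leq\kappa(\xi)$. Inversion is a bijection from $S(\xi)\setminus\{0\}$ onto $S^*(\xi)\setminus\{0\}$.
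\item If $M\in S(\xi)$ and $W\in S^*(\xi)$, then $\sigma^{-1}WM\sigma$ is conformal.
\end{enumerate}
\end{lem}

\begin{proof}
In an orthonormal basis in which $M=\diag(m_1,m_2)$, the condition $M\in S(\xi)$ reads $a_{11}m_1+a_{22}m_2=0$, and $\kappa^{-1}\leq a_{11}/a_{22}\leq\kappa$. The same holds for $b$. The last claim in (i) follows from $\tr(a^{-1}M^{-1})=\tr(Ma)/\det(Ma)$.

For (ii), the matrices $\sigma^{-1}W\sigma^{-1}$ and $\sigma M\sigma$ are symmetric and trace free. Each of them acts as $z\mapsto c\bar z$ for some $c\in\C$, so their product is conformal.
\end{proof}

\begin{lem}\label{leg}
Let $w$ solve \eqref{hod} in a domain $G$.
\begin{enumerate}[(i)]
\item The map $\overline{\nabla w}=(\partial_1w,-\partial_2w)$ is admissible. If $G$ is bounded and $w\in C^1(\overline G)$, then $|\nabla w|$ attains its maximum on $\partial G$.
\item If $\nabla w$ is injective, then $D^2w$ never vanishes, and \eqref{eq} has a solution $u$ on $\nabla w(G)$ with $\nabla u=(\nabla w)^{-1}$.
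\end{enumerate}
\end{lem}

\begin{proof}
With $J=\diag(1,-1)$ we have $JD^2w=(J\sigma J)(J\sigma^{-1}D^2w\,\sigma^{-1})\,\sigma$, and the middle factor is conformal. Thus $\overline{\nabla w}$ is admissible, hence open or constant, and (i) follows.

If $\nabla w$ is injective, then $D^2w\neq0$ by Lemma \ref{index} (ii), so $\nabla w$ is a $C^1$ diffeomorphism onto its image. The Legendre transform, defined by $u(\nabla w(\xi))=\xi\cdot\nabla w(\xi)-w(\xi)$, has gradient $\xi$ and Hessian $D^2w(\xi)^{-1}\in S(\xi)$ at the point $\nabla w(\xi)$.
\end{proof}

\section{Lipschitz solutions and a Comparison Principle}\label{sec4}

In this section we compare a solution of \eqref{eq} with a solution of \eqref{hod}. The latter need not have a Legendre transform, so we work with the gradient maps instead of the functions.

\begin{teo}\label{comp}
Let $u$ solve \eqref{eq} in $B_R$, and let $w$ solve \eqref{hod} in a domain $G\supset\nabla u(B_R)$. Put $\xi_0=\nabla u(0)$ and assume that
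\[
\nabla w(\xi_0)=0,\qquad D^2w(\xi_0)\,D^2u(0)=\mathrm{Id}.
\]
Then $R\leq\sup_G|\nabla w|$.
\end{teo}

\begin{proof}
Define $\Phi(x)=x-\nabla w(\nabla u(x))$ on $B_R$. By Lemma \ref{alg} (ii),
\[
D\Phi=\mathrm{Id}-D^2w(\nabla u)\,D^2u=\sigma(\nabla u)\,Z\,\sigma(\nabla u)^{-1}
\]
with $Z$ conformal, so $\Phi$ is admissible. Moreover $\Phi(0)=0$ and $D\Phi(0)=0$.

Suppose that $\sup_G|\nabla w|<\rho<R$. Then $|\Phi(x)-x|<|x|$ on $\partial B_\rho$, so $\Phi$ is nonconstant and $\deg(\Phi,B_\rho,0)=1$. By Lemma \ref{index}, every zero of $\Phi$ has positive index and the origin has index at least $2$. This is a contradiction.
\end{proof}

\begin{cor}\label{curv}
Let $w_1,w_2$ be Lipschitz solutions of \eqref{hod} on $\R^2$, and let $U$ be the open set where their Hessians are linearly independent. Then \eqref{heinz} holds at every $\xi\in U$, with $C(\xi)$ locally bounded in $U$.
\end{cor}

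\begin{proof}
Let $u$ be as in \eqref{heinz}, with $M=D^2u(0)\neq0$. By Lemma \ref{alg} (i),
\[
M^{-1}=t_1D^2w_1(\xi)+t_2D^2w_2(\xi),\qquad |t_1|+|t_2|\leq C'(\xi)/|M|,
\]
where $C'$ is locally bounded in $U$. Subtract from $t_1w_1+t_2w_2$ its tangent plane at $\xi$, and apply Theorem \ref{comp}. We obtain $R\leq2(|t_1|+|t_2|)\max_i\sup|\nabla w_i|$.
\end{proof}

For entire solutions, independence of the functions is enough.

\begin{prop}\label{crit}
Let $w_1,w_2$ be solutions of \eqref{hod} with bounded gradients in a domain $G$. Assume that no nontrivial linear combination of them is affine. Then every entire solution of \eqref{eq} with $\nabla u(\R^2)\subset G$ is affine.
\end{prop}

\begin{proof}
We first show that the two Hessians are independent on a dense subset of $G$. Suppose that they are dependent throughout a disc. Since $\nabla w_1$ is discrete, on a smaller disc it is a diffeomorphism and $D^2w_2=\lambda D^2w_1$ for a real function $\lambda$. The map $\nabla w_2\circ(\nabla w_1)^{-1}$ is then holomorphic with real derivative, so $\lambda$ is constant. Hence $\nabla(w_2-\lambda w_1)$ is constant on a disc, and therefore on $G$ by Lemma \ref{index} (i). This contradicts the assumption.

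If $u$ is not affine, then $\nabla u$ maps $\{D^2u\neq0\}$ onto a nonempty open set. After a translation we may thus assume that $D^2u(0)\neq0$ and that the two Hessians are independent at $\nabla u(0)$. A suitable combination $w$ of $w_1$, $w_2$ and a linear function satisfies the assumptions of Theorem \ref{comp} for every $R$. This is impossible, because $\nabla w$ is bounded.
\end{proof}

\begin{cor}\label{dense}
The gradient of a non-affine entire solution of \eqref{eq} has dense image in $\R^2$.
\end{cor}

\begin{proof}
Suppose that $\nabla u$ omits a closed disc. Subtracting a linear function from $u$ and translating $a$, we may assume that this disc is $\overline B_\rho$. Let $\varphi(\rho e_\theta)$ be $\cos2\theta$ or $\sin2\theta$. For $R>2\rho$, let $w_R$ solve \eqref{hod} in $B_R\setminus\overline B_\rho$, with $w_R=\varphi$ on $\partial B_\rho$ and $w_R=0$ on $\partial B_R$.

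The maximum principle gives $|w_R|\leq1$, and also $|w_R(\xi)|\leq(R-\xi\cdot e)/(R-\rho)$ for every unit vector $e$. Thus $|\nabla w_R|\leq1/\rho$ on $\partial B_R$. On $\partial B_\rho$ the gradient is bounded independently of $R$ by the boundary Schauder estimates. By Lemma \ref{leg} (i), a subsequence converges to a solution in $\R^2\setminus\overline B_\rho$ with bounded gradient and boundary value $\varphi$. Proposition \ref{crit} applies to the two solutions so obtained, and $u$ is affine.
\end{proof}

\section{Existence of special solutions}\label{sec5}

We now show that the bound in Theorem \ref{comp} is optimal for every equation. The next lemma is the Riemann mapping theorem for linear elliptic systems, see Bojarski \cite{Bo}. We include the usual fixed point argument because we need a particular normalization.

\begin{lem}\label{riemann}
Let $D$ be a disc with centre $\xi_0$, and let $W\in S^*(\xi_0)\setminus\{0\}$. There is a solution $w$ of \eqref{hod} in $D$ such that $\nabla w$ is a bijection from $D$ onto $B_1$, $\nabla w(\xi_0)=0$, and $D^2w(\xi_0)=sW$ for some $s>0$.
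\end{lem}

\begin{proof}
We may assume that $\xi_0=0$. In terms of $z=\xi_1+i\xi_2$ and $f=\partial_1w-i\partial_2w$, equation \eqref{hod} becomes
\begin{equation}\label{belt}
f_{\bar z}=\mu f_z+\overline{\mu f_z},\qquad \mu=-\frac{b_{11}-b_{22}+2ib_{12}}{2\tr b},\qquad \max_{\overline D}2|\mu|<1 .
\end{equation}
Conversely, if $f\in W^{1,2}_{loc}(D)$ solves \eqref{belt}, then $f_{\bar z}$ is real. Hence $f$ comes from a real function $w\in W^{2,2}_{loc}$, which solves \eqref{hod}. Put $\zeta=W_{11}-iW_{12}\neq0$, and fix a real $\eta>0$ smaller than the radius of $D$.

Let $X=\{\vartheta\in L^2(D,\C):|\vartheta|\leq1\}$. For $\vartheta\in X$ the equation
\[
g_{\bar z}=\chi_D\,\big(\mu g_z+\vartheta\,\overline{\mu g_z}\big)
\]
has a unique solution $g\in W^{1,2}_{loc}(\C)$ with $g=z+O(1/z)$, because the Beurling transform is an isometry of $L^2$. Being the principal solution of a Beltrami equation, $g$ belongs to the family (a) of Section \ref{sec2}, with $K$ independent of $\vartheta$. Let $\Psi$ be the conformal map from $g(D)$ onto $B_1$ with $\Psi(g(0))=0$ and $\Psi(g(\eta))\in(0,\infty)\zeta$. We define
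\[
T\vartheta=\overline{\Psi'(g)}\big/\Psi'(g)\in X .
\]
Given a sequence $\vartheta_j\in X$, a subsequence of the maps $g_j$ converges within the family (a). By Carath\'eodory's kernel theorem the maps $\Psi_j$ converge locally uniformly to the corresponding conformal map. So $T\vartheta_j$ converges pointwise, and hence in $L^2$. If in addition $\vartheta_j\to\vartheta$ in $L^2$, the weak convergence of $Dg_j$ in $L^2_{loc}$ shows that $\lim g_j$ is the solution associated with $\vartheta$. Thus $T$ is continuous and has relatively compact image. By Schauder's theorem it has a fixed point, and for this fixed point $f_\eta=\Psi\circ g$ solves \eqref{belt}.

The maps $f_\eta$ lie in the family (b). Along a sequence $\eta\to0$ they converge in $C^1_{loc}$ to a homeomorphism $f:D\to B_1$ which solves \eqref{belt}. It satisfies $f(0)=0$ and $\partial_1f(0)=\lim f_\eta(\eta)/\eta=s\zeta$ with $s\geq0$. For the corresponding $w$, the matrix $D^2w(0)-sW\in S^*(0)$ has zero first column, so it vanishes. Finally $s\neq0$ by Lemma \ref{leg} (ii).
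\end{proof}

For $\xi_0\in\R^2$ and $M\in S(\xi_0)\setminus\{0\}$ we set
\begin{align*}
\mathcal R(\xi_0,M)&=\sup\{R:\text{some solution of \eqref{eq} on $B_R$ has }\nabla u(0)=\xi_0,\ D^2u(0)=M\},\\
\mathcal Q(\xi_0,M)&=\inf\{\|\nabla w\|_\infty:\LL w=0\text{ on }\R^2,\ \nabla w(\xi_0)=0,\ D^2w(\xi_0)=M^{-1}\},
\end{align*}
with the convention $\inf\emptyset=\infty$.

\begin{teo}\label{duality}
For every equation \eqref{eq} one has $\mathcal R(\xi_0,M)=\mathcal Q(\xi_0,M)$. Consequently, the following are equivalent:
\begin{enumerate}[(i)]
\item the curvature estimate \eqref{heinz} holds at $\xi_0$;
\item equation \eqref{hod} has two Lipschitz solutions on $\R^2$ whose Hessians at $\xi_0$ are linearly independent.
\end{enumerate}
If these conditions hold at some $\xi_0$, then \eqref{eq} has the Bernstein property.
\end{teo}

\begin{proof}
Theorem \ref{comp} gives $\mathcal R\leq\mathcal Q$. For the opposite inequality we may assume that $\mathcal R<\infty$. Apply Lemma \ref{riemann} with $W=M^{-1}$ on the disc of radius $j$, and divide the solution by $s$. We get solutions $w_j$, normalized by $w_j(\xi_0)=0$, with $\nabla w_j(\xi_0)=0$ and $D^2w_j(\xi_0)=M^{-1}$. Each $\nabla w_j$ is a bijection onto some disc $B_{R_j}$. Lemma \ref{leg} (ii) shows that $R_j\leq\mathcal R$, so $|\nabla w_j|\leq\mathcal R$. A subsequence converges in $C^2_{loc}(\R^2)$, whence $\mathcal Q\leq\mathcal R$.

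If (i) holds, then $\mathcal Q(\xi_0,M)\leq C(\xi_0)/|M|$ for every $M$. So every element of $S^*(\xi_0)$ is the Hessian at $\xi_0$ of an entire Lipschitz solution, which gives (ii). Conversely, (ii) implies (i) by Corollary \ref{curv}, and it implies the Bernstein property by Proposition \ref{crit}.
\end{proof}

A second supply of injective gradients comes from the Dirichlet problem. Let $V$ be the span of $\cos2\theta$ and $\sin2\theta$. For $\omega\in V$ we denote by $w_R^\omega$ the solution of
\[
\LL w=0\quad\text{in }B_R,\qquad w(Re_\theta)=R\,\omega(\theta).
\]

\begin{lem}\label{rado}
If $\omega\in V\setminus\{0\}$, then $\nabla w_R^\omega$ is injective in $B_R$.
\end{lem}

\begin{proof}
Write $w=w^\omega_R$; this function is not affine. Let $y\notin\nabla w(\partial B_R)$, and write
\[
\nabla w(Re_\theta)-y=\big(A(\theta)+iB(\theta)\big)e^{i\theta}
\]
with $A,B$ real. The function $B(\theta)=\omega'(\theta)-y\cdot e_\theta^\perp$ is a trigonometric polynomial of degree $2$, so it has at most four zeros in a period. A loop with winding number $k$ about $0$ meets the real axis at least $2|k|$ times. Hence the winding number of $A+iB$ is at least $-2$, and that of $\nabla w-y$ is at least $-1$. This means that $\deg(\overline{\nabla w},B_R,\bar y)\leq1$. By Lemma \ref{index} (i), $y$ has at most one preimage in $B_R$.

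If some value had two preimages in $B_R$, so would all nearby values, since $\nabla w$ is open. This is impossible, because the $C^1$ curve $\nabla w(\partial B_R)$ has empty interior.
\end{proof}

The length--area argument behind Lehto's condition (see \cite[Chapter 20]{AIM}) now gives a version of the test of \cite{NN} which needs no symmetry.

\begin{prop}\label{lehto}
Assume that $\kappa(\xi)\leq K(|\xi|)$, where $K$ is continuous and $\int_1^\infty\frac{dt}{tK(t)}=\infty$. Then \eqref{eq} has a non-affine entire solution.
\end{prop}

\begin{proof}
Fix $\omega\in V\setminus\{0\}$. By Lemma \ref{rado}, we can subtract an affine function from $w_R^\omega$ and multiply by a constant so that the resulting solution $\tilde w_R$ satisfies $\tilde w_R(0)=0$, $\nabla\tilde w_R(0)=0$ and $|\nabla\tilde w_R(1,0)|=1$. On each fixed disc the conjugate gradients lie in a family of type (c). A subsequence therefore converges to an entire solution $w$ with injective gradient. By Lemma \ref{leg} (ii), it suffices to prove that $\nabla w$ is onto.

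If it is not, compose $\nabla w$ with a conformal map of its simply connected image onto $B_1$. We obtain a diffeomorphism $h:\R^2\to B_1$, and $|Dh|^2\leq K(|\xi|)\,|\det Dh|$ by Lemma \ref{alg} (i). For $t\geq1$ the curve $h(\partial B_t)$ encloses $h(B_1)$, so its length is at least $d=\operatorname{diam}h(B_1)>0$. By the Cauchy--Schwarz inequality,
\[
\frac{d^2}{2\pi tK(t)}\leq\int_{\partial B_t}|\det Dh| .
\]
The integral of the right hand side over $t\geq1$ is at most $\pi$, which contradicts the assumption on $K$.
\end{proof}

\section{The sector condition}\label{sec6}

Recall that a boundary datum satisfies the {\em bounded slope condition} with constant $Q$ if, at each boundary point, it is touched from above and from below by affine functions of slope at most $Q$; see \cite[Chapter 1]{Gi}. The data of $w_R^\omega$ do so with $Q$ independent of $R$. Indeed, by Taylor's formula there is $k=k(\omega)$ such that
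\begin{equation}\label{taylor}
|\omega(\theta)-\omega(\theta_0)-\omega'(\theta_0)\sin(\theta-\theta_0)|\leq k\,\big(1-\cos(\theta-\theta_0)\big)\qquad\text{for all }\theta,\theta_0 ,
\end{equation}
and at the point $Re_{\theta_0}$ we may take
\[
\ell^\pm(\xi)=R\,\omega(\theta_0)+\omega'(\theta_0)\,\xi\cdot e_{\theta_0}^\perp\pm k\,(R-\xi\cdot e_{\theta_0}).
\]

\begin{lem}\label{bsc}
For every $\omega\in V$ and $R>0$ one has $|\nabla w_R^\omega|\leq Q:=k+\max|\omega'|$ in $B_R$.
\end{lem}

\begin{proof}
By the maximum principle $\ell^-\leq w_R^\omega\leq\ell^+$ in $\overline B_R$, with equality at $Re_{\theta_0}$. At this point the three functions have the same tangential derivative, and the normal derivative of $w^\omega_R$ lies between the other two. The bound thus holds on $\partial B_R$, and Lemma \ref{leg} (i) extends it to $B_R$.
\end{proof}

Letting $R\to\infty$, we obtain entire Lipschitz solutions for any operator $\LL$. They may well be affine, as they are for the Laplacian. The role of \eqref{dini} is to prevent this.

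\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the interval $I$ defining $\Gamma$ has length less than $\pi$.

{\em Step 1: entire Lipschitz solutions.} For $\omega\in V$ put
\[
v_R^\omega=w_R^\omega-w_R^\omega(0),\qquad c_R^\omega=w_R^\omega(0)/R .
\]
We have $|c_R^\omega|\leq\max|\omega|$ by the maximum principle, and $|v_R^\omega(\xi)|\leq Q|\xi|$ by Lemma \ref{bsc}. Both $v_R^\omega$ and $c_R^\omega$ are linear in $\omega$. Hence, along one sequence $R\to\infty$, we have $c_R^\omega\to c^\omega$ and $v_R^\omega\to v^\omega$ in $C^2_{loc}(\R^2)$ for all $\omega\in V$. The limit $v^\omega$ is a Lipschitz solution of \eqref{hod}, linear in $\omega$, and $v^\omega(0)=0$.

{\em Step 2: a barrier in the sector.} For $r\geq1$ define
\[
H(r)=1+\int_1^r\exp\Big(\int_s^\infty\frac{\varepsilon(t)}t\,dt\Big)ds .
\]
Then $H(r)\geq r$, $H(r)/r\to1$ as $r\to\infty$, and $H''+\varepsilon H'/r=0$. If $\xi=re_\theta\in\Gamma$ and $r>1$, condition \eqref{dini} gives
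\[
\LL\big(H(|\xi|)\big)=(a\,e_\theta^\perp\cdot e_\theta^\perp)\,H''+(a\,e_\theta\cdot e_\theta)\,\frac{H'}r\leq(a\,e_\theta^\perp\cdot e_\theta^\perp)\Big(H''+\varepsilon\frac{H'}r\Big)=0 .
\]
Fix $\theta_0\in I$ and let $\beta(\xi)=H(|\xi|)-\xi\cdot e_{\theta_0}$. Then $\LL\beta\leq0$ in $\Gamma\setminus\overline B_1$, and
\begin{equation}\label{beta}
\beta(re_\theta)\geq r\big(1-\cos(\theta-\theta_0)\big),\qquad \beta(re_{\theta_0})=o(r)\quad\text{as }r\to\infty .
\end{equation}

{\em Step 3: $v^\omega$ is not affine if $\omega\neq0$.} Consider the linear function
\[
l_R(\xi)=\big(\omega(\theta_0)-c_R^\omega\big)\,\xi\cdot e_{\theta_0}+\omega'(\theta_0)\,\xi\cdot e_{\theta_0}^\perp ,
\]
whose slope is bounded independently of $R$. We claim that
\begin{equation}\label{trap}
|v_R^\omega-l_R|\leq C\,(1+\beta)\qquad\text{in }\Gamma\cap\{1<|\xi|<R\},
\end{equation}
with $C$ independent of $R$. By the maximum principle it is enough to check this on the boundary. On the outer arc, \eqref{taylor} and \eqref{beta} give
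\[
|v_R^\omega-l_R|(Re_\theta)\leq\big(k+2\max|\omega|\big)\,R\,\big(1-\cos(\theta-\theta_0)\big)\leq C\beta(Re_\theta).
\]
On the rest of the boundary we use $|v_R^\omega-l_R|\leq C|\xi|$. This suffices on the inner arc, where $|\xi|=1$. It also suffices on the two straight sides, where $\beta\geq c|\xi|$ by \eqref{beta}, since $\theta_0$ is an interior point of $I$.

We let $R\to\infty$ in \eqref{trap} and then use the second property in \eqref{beta}. This yields
\[
\lim_{r\to\infty}\frac{v^\omega(re_{\theta_0})}r=\omega(\theta_0)-c^\omega\qquad\text{for every }\theta_0\in I .
\]
If $v^\omega$ were affine, $\omega$ would agree on $I$ with a combination of $1$, $\cos\theta$ and $\sin\theta$. This forces $\omega=0$.

{\em Step 4: conclusion.} Let $\omega\neq0$. By Step 3, Lemma \ref{rado} and Lemma \ref{index} (iii), the map $\nabla v^\omega$ is injective. So $D^2v^\omega$ never vanishes, by Lemma \ref{leg} (ii). In other words, the linear map $\omega\mapsto D^2v^\omega(\xi)$ is injective on $V$ for every $\xi\in\R^2$. Corollary \ref{curv} applies with $U=\R^2$ and gives \eqref{heinz}. For an entire solution we may apply this estimate at any point and let $R\to\infty$, obtaining $D^2u\equiv0$.
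\end{proof}

The integrand of Theorem \ref{super} is a superposition of convex functions of one variable, each supported in a half-plane. For $\xi$ in a sector, the dominant terms will be those whose direction is almost orthogonal to $\xi$.

\begin{proof}[Proof of Theorem \ref{super}]
The last assertion follows from Proposition \ref{lehto}. For the first one we may assume that $\delta<1$, and we put $\gamma=(1+\delta)/2\in(\frac12,1)$.

{\em Step 1: definition of $F$.} Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. Let $h(t)=1-\cos t$. We define smooth convex functions $\phi_t$ by
\[
\phi_t(y)=0\quad\text{for }y\leq2,\qquad \phi_t''(y)=\chi(y)\,y^{p-2}\exp\big(h(t)(\log y)^\gamma\big)\quad\text{for }y>2,
\]
and we set
\[
F(\xi)=(1+|\xi|^2)^{p/2}+\int_0^{2\pi}\phi_t(\xi\cdot e_t)\,dt .
\]
Both eigenvalues of the Hessian of the first term are comparable to $(1+|\xi|)^{p-2}$. The Hessian of the second term is
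\[
N(\xi)=\int_0^{2\pi}\phi_t''(\xi\cdot e_t)\,e_t\otimes e_t\,dt\geq0 .
\]
This proves the lower bound in \eqref{pq}. The remaining inequalities, and \eqref{dini}, need only be checked for large $|\xi|$.

Let $\xi=re_\theta$ with $r$ large, and put $\Lambda=(\log r)^\gamma$. Constants below are independent of $r$ and $\theta$. Only the angles $t=\theta+s$ with $|s|<\pi/2$ contribute to $N(\xi)$. Define
\[
G(s)=(\cos s)^{p-2}e^{\Lambda h(\theta+s)},\qquad m=\int_{-\pi/2}^{\pi/2}G(s)\,ds,\qquad E=\Big\{|s|\leq\frac\pi2-\frac1\Lambda\Big\}.
\]
On $E$ we have $\cos s\geq1/(2\Lambda)$. Hence $r\cos s\geq3$ there, and
\[
0\leq\Lambda-\big(\log(r\cos s)\big)^\gamma\leq\frac{\Lambda\log(2\Lambda)}{\log r},
\]
which tends to $0$ because $\gamma<1$. Therefore
\begin{equation}\label{two}
\tfrac12\,r^{p-2}G(s)\,\chi_E(s)\leq\phi''_{\theta+s}(r\cos s)\leq r^{p-2}G(s)\qquad\text{for }|s|<\tfrac\pi2 ,
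\end{equation}
where $\chi_E$ is the characteristic function of $E$.

{\em Step 2: proof of \eqref{pq}.} Since $p>1$ and $h\leq2$, we have $|N|\leq r^{p-2}m\leq Cr^{p-2}e^{2\Lambda}$. This is at most $C_qr^{q-2}$ for every $q>p$.

Put $d=\pi/2-|s|$, which is comparable to $\cos s$. On each of the two intervals where $0<d<2/\Lambda$, the exponential in $G$ varies by a factor of at most $e^2$. The integrals of $d^{p-2}$ over $(0,1/\Lambda)$ and over $(1/\Lambda,2/\Lambda)$ are both comparable to $\Lambda^{1-p}$. It follows that $\int_EG\geq cm$, and by \eqref{two}
\begin{equation}\label{trace}
\tr N\geq c\,r^{p-2}m .
\end{equation}
On $E$ we also have $|(\log G)'|\leq C\Lambda$. Divide $E$ into intervals of length between $1/\Lambda$ and $2/\Lambda$. On each of them $G$ is constant up to a bounded factor, and the mean value of $(e\cdot e_{\theta+s})^2$ is at least $c\Lambda^{-2}$ for every unit vector $e$. So \eqref{two} gives
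\[
Ne\cdot e\geq c\,\Lambda^{-2}r^{p-2}m\geq c\,\Lambda^{-2}|N| .
\]
The Hessian of the first term of $F$ has bounded ellipticity ratio. Hence $\kappa(\xi)\leq C\Lambda^2=C(\log r)^{1+\delta}$.

{\em Step 3: proof of \eqref{dini}.} Let $|\theta|<\pi/3$ and $h_*=1+|\sin\theta|$. For $|s|\leq\pi/2$,
\[
h_*-h(\theta+s)=|\sin\theta|-\sin\theta\sin s+\cos\theta\cos s\geq\tfrac12\cos s ,
\]
and $h(\theta+s)=h_*$ at one of the endpoints $s=\pm\pi/2$. Integrating over an interval of length $1/\Lambda$ at that endpoint, we get $m\geq c\Lambda^{1-p}e^{\Lambda h_*}$. On the other hand, by \eqref{two} and since $h_*\geq1$,
\begin{align*}
D^2F(\xi)\,e_\theta\cdot e_\theta&\leq Cr^{p-2}+r^{p-2}e^{\Lambda h_*}\int_{-\pi/2}^{\pi/2}(\cos s)^p\,e^{-\frac\Lambda2\cos s}\,ds\\
&\leq Cr^{p-2}\Lambda^{-p-1}e^{\Lambda h_*}\leq C\Lambda^{-2}r^{p-2}m .
\end{align*}
By \eqref{trace} the last quantity is at most $C\Lambda^{-2}\tr D^2F(\xi)$. For large $r$ we conclude that
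\[
D^2F(\xi)\,e_\theta\cdot e_\theta\leq C\Lambda^{-2}\,D^2F(\xi)\,e_\theta^\perp\cdot e_\theta^\perp .
\]
Thus \eqref{dini} holds in the sector $|\theta|<\pi/3$ with $\varepsilon(t)=C\log^{-1-\delta}(2+t)$, and Theorem \ref{main} applies.
\end{proof}

Proposition \ref{lehto} shows that the integral condition in \eqref{dini} cannot be relaxed to $\varepsilon(t)=O(1/\log t)$, even if all directions are involved. We close with two examples concerning the other assumptions of Theorem \ref{main}.

\begin{es}
The sector cannot be replaced by a ray. Consider the splitting integrand $F(\xi)=\sqrt{1+\xi_1^2}+\sqrt{1+\xi_2^2}$ of \cite{BFF}. It satisfies \eqref{dini} on the four coordinate half-axes, with $\varepsilon(t)=(1+t^2)^{-3/2}$. Nevertheless, $u=x_1x_2$ solves \eqref{EL}.
\end{es}

\begin{es}
In contrast with \cite{Si}, the coefficients cannot be allowed to depend on $x$. Let $a_0(\xi)$ be the matrix of the minimal surface equation. Let $\psi:\R\to[0,1]$ be smooth, with $\psi=0$ on $(-\infty,-\frac12]$ and $\psi=1$ on $[0,\infty)$. The positive definite matrix
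\[
a(x,\xi)=\psi(\xi_1)\diag(e^{-x_1},e^{-x_2})+\big(1-\psi(\xi_1)\big)\,a_0(\xi)
\]
equals $a_0(\xi)$ for $|\xi|\geq1$ in the sector $|\theta-\pi|<\pi/3$. Yet $u=e^{x_1}-e^{x_2}$ is an entire solution of $\tr(a(x,\nabla u)D^2u)=0$.
\end{es}

\end{document}
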